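\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\eps}{\epsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A Short Proof of Mixing Rates for Toral Extensions\\ of Slowly Mixing Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Melbourne and Terhesiu showed that, in the absence of approximate eigenfunctions, the sharp mixing rates of a nonuniformly expanding map with finite or infinite measure are inherited by its toral extensions. We give a short, elementary proof. Orbits that return few times to the inducing set have small measure. The remaining orbits cancel, as one sees by comparing two inverse branches that differ in a single symbol.
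\end{abstract}

\section{Introduction}\label{sec-intro}

Dolgopyat~\cite{D02} proved that typical compact group extensions of uniformly hyperbolic maps mix faster than any polynomial. For slowly mixing maps, upper bounds for a fixed representation of the group are due to Bruin, Holland and Melbourne~\cite{BHM}. Melbourne and Terhesiu~\cite{MT} obtained sharp results for toral extensions and general smooth observables, in finite and in infinite measure. The purpose of this paper is to give a simpler proof of their theorems under the same hypotheses.

\subsection{Known results for the underlying map}

Let $f:X\to X$ be a topologically mixing map of a metric space $(X,d_X)$, preserving a conservative ergodic Borel measure $\mu$. If $\mu$ is finite, we take $\mu(X)=1$. Fix $Y\subset X$ with $0<\mu(Y)<\infty$, and let $\tau$ and $F=f^\tau$ be the first return time and first return map to $Y$. The first two hypotheses of~\cite{MT} are as follows.

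\begin{itemize}
\item[(i)] In the infinite measure case, $\mu(\tau>n)=\ell(n)n^{-\beta}$ with $\beta\in(0,1]$ and $\ell$ slowly varying. In the finite measure case, $\mu(\tau>n)=O(n^{-\beta})$ with $\beta>1$.
\item[(ii)] The theory of~\cite{G04,Sarig} (finite measure) or~\cite{MT12} (infinite measure) applies to $F$ on a Banach space $\cB(Y)\subset L^1(Y)$ with norm $\|\;\|$.
\end{itemize}

As in~\cite{MT}, condition (ii) enters only through the following estimates for $f$, which may be assumed in its place. Let $v_0\in\cB(Y)$ and $w_0\in L^\infty(Y)$ have integrals $\bar v_0$ and $\bar w_0$. Functions on $Y$ are always extended by zero.

Suppose that $\mu$ is infinite. For $\beta<1$, put $\tilde\ell=\ell$ and $d_\beta=\frac1\pi\sin\beta\pi$. For $\beta=1$, put $\tilde\ell(n)=\sum_{j\le n}\ell(j)/j$ and $d_1=1$. Then, for every $\eps>0$,
\begin{align}
\tilde\ell(n)n^{1-\beta}\int v_0\,w_0\circ f^n\,d\mu&\to d_\beta\bar v_0\bar w_0
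&&\text{if $\beta>\tfrac12$},\label{eq-b1}\\
\int v_0\,w_0\circ f^n\,d\mu&=O(n^{-(\beta-\eps)}\|v_0\||w_0|_\infty)
&&\text{if $\beta\le\tfrac12$ or $\bar v_0\bar w_0=0$}.\label{eq-b2}
\end{align}
See~\cite[Theorems~2.1 and~2.2]{MT12}, and Appendix~\ref{app} for two cases of~\eqref{eq-b2} that are used in~\cite{MT} but not covered by those statements.

Suppose that $\mu$ is finite. Put $q=\beta-\eps$, with $\eps>0$ arbitrary, if $\beta\ge2$ or $\bar v_0\bar w_0=0$. Otherwise put $q=2\beta-2$. Then
\begin{equation}\label{eq-b3}
\int v_0\,w_0\circ f^n\,d\mu-\bar v_0\bar w_0=\sum_{j>n}\mu(\tau>j)\,\bar v_0\bar w_0+O(n^{-q}\|v_0\||w_0|_\infty).
\end{equation}

\subsection{Results for toral extensions}

\paragraph{Hypotheses}
Let $Z\subset Y$ be a bounded set of positive measure, and let $G=f^\varphi:Z\to Z$ be a return map. The return time $\varphi:Z\to\Z^+$ need not be the first one.

\begin{itemize}
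\item[(iii)] The function $\varphi$ is constant on the elements of an at most countable partition $\alpha$ of $Z$, and its values have greatest common divisor $1$. Each $a\in\alpha$ is mapped bijectively onto $Z$ by $G$. There are a probability measure $\mu_Z$ equivalent to $\mu|_Z$ and constants $\lambda>1$, $\eta\in(0,1]$, $C\ge1$ such that, with $g=\log\frac{d\mu_Z}{d\mu_Z\circ G}$,
\begin{gather*}
d_X(Gz,Gz')\ge\lambda d_X(z,z'),\qquad |g(z)-g(z')|\le Cd_X(Gz,Gz')^\eta,\\
d_X(f^jz,f^jz')\le Cd_X(Gz,Gz'),
\end{gather*}
whenever $z,z'\in a\in\alpha$ and $0\le j<\varphi(a)$.
\item[(iv)] We have $\varphi=\sum_{j=0}^{\rho-1}\tau\circ F^j$, where $\rho:Z\to\Z^+$ satisfies $\mu_Z(\rho>n)=O(e^{-cn})$ for some $c>0$. On each $a\in\alpha$, the functions $\rho$ and $\tau\circ F^j$, $j<\rho(a)$, are constant.
\end{itemize}

Let $h:X\to\T^d=\R^d/2\pi\Z^d$ be $\eta$-H\"older. The toral extension $f_h(x,\psi)=(fx,\psi+h(x))$ preserves $m=\mu\times d\psi$, where $d\psi$ is normalised Haar measure. The last hypothesis, spelled out in Definition~\ref{def-approx}, is:

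\begin{itemize}
\item[(v)] Some finite subsystem of $G$ carries no approximate eigenfunctions.
\end{itemize}

\paragraph{Statements}
Write $\|\;\|_{C^\eta}$ for the sum of the supremum norm and the $\eta$-H\"older constant. A function $v$ lies in $C^{\eta,p}(Y\times\T^d)$ if it is $p$ times differentiable in $\psi$ and
\[
\|v\|_{C^{\eta,p}}=\sum_{|j|\le p}\sup_\psi\|\partial_\psi^jv(\cdot,\psi)\|_{C^\eta}<\infty .
\]
Put $v_0=\int v(\cdot,\psi)\,d\psi$ and $\bar v=\int v\,dm$. The observables in the next two theorems satisfy
\[
v_0\in\cB(Y),\qquad v-v_0\in C^{\eta,p}(Y\times\T^d),\qquad w\in L^\infty(Y\times\T^d),
\]
and we set $\tn v=\|v_0\|+\|v-v_0\|_{C^{\eta,p}}$.

\begin{thm}[{\cite[Theorem~1.3]{MT}}]\label{thm-inf}
Assume (i)--(v) with $\mu$ infinite. There exists $p\in\N$ for which the following hold.
\begin{itemize}
\item[(a)] If $\beta\in(\frac12,1]$, then $\tilde\ell(n)n^{1-\beta}\int v\,w\circ f_h^n\,dm\to d_\beta\bar v\bar w$ as $n\to\infty$.
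\item[(b)] If $\beta\le\frac12$ or $\bar v\bar w=0$, then $\int v\,w\circ f_h^n\,dm=O(n^{-(\beta-\eps)}\tn v\,|w|_\infty)$ for every $\eps>0$.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorem~1.5]{MT}}]\label{thm-fin}
Assume (i)--(v) with $\mu$ finite. There exists $p\in\N$ such that for every $\eps>0$,
\[
\int v\,w\circ f_h^n\,dm-\bar v\bar w=\sum_{j>n}\mu(\tau>j)\,\bar v\bar w+O(n^{-q}\tn v\,|w|_\infty).
\]
Here $q=\beta-\eps$ if $\beta\ge2$ or $\bar v\bar w=0$, and $q=2\beta-2$ otherwise.
\end{thm}

The integer $p$ is independent of $\eps$. It depends on $f$ and $h$; see Remark~\ref{rmk-p}.

\paragraph{Outline of the proof}
The task is to bound the $k$th Fourier mode of the correlation, for $k\ne0$, by $n^{-(\beta-\eps)}$ times a power of $|k|$. In~\cite{MT} this is done by operator renewal theory. A resolvent bound is derived from (v) by the indirect argument of~\cite{D98b,M07}. It is upgraded to a bound on the H\"older norm of the resolvent on the unit circle, whose Fourier coefficients are then identified with the renewal operators. Finally these are convolved with further families of operators on a tower. We replace all of this by two observations.

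First, after adding an explicit coboundary, the induced cocycle is constant on one element of $\alpha$. Testing (v) on this coboundary gives a point where the phase differs from that constant. Changing one symbol of an inverse branch then produces cancellation at every point of $Z$. Hence $J$ returns to $Z$ gain a factor $\exp(-cJ|k|^{-\xi})$.

Second, take $J$ of order $|k|^\xi\log n$. Orbits that complete $J$ returns by time $n$ then contribute a negligible amount. Every other orbit has an excursion longer than $n/J$. These orbits have measure about $J^{1+\beta}n^{-\beta}$, which is small enough without any cancellation.

\paragraph{Related work}
Several ingredients are borrowed. Cancellation between two branches, and the $k$-dependent norm in Section~\ref{sec-D}, are due to Dolgopyat~\cite{D98a,D98b}. Direct cancellation proofs of rapid mixing for uniformly hyperbolic flows and their extensions, under Diophantine hypotheses, were given by Pollicott and Zhang~\cite{PZ} and Zhang~\cite{Zh}. These are the closest precedents for Section~\ref{sec-D}. Summing along one inverse branch to construct a coboundary is a standard device, used for instance in~\cite{AGY} to characterise uniform nonintegrability. Separating orbits with logarithmically few returns is the method of Markarian~\cite{Mar} and Chernov and Zhang~\cite{CZ} for estimating return time tails. Gou\"ezel~\cite{G11} decomposes untwisted correlations by the number of returns.

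What is new here is the combination, which removes renewal theory from the treatment of the nonzero modes. Work on circle extensions with exponential tails~\cite{But,G09} also uses renewal operators, and the streamlined approach to semiflows in~\cite{M18} does not cover toral extensions.

\medskip
Section~\ref{sec-red} reduces the theorems to an estimate for one mode. Section~\ref{sec-GM} collects facts about $G$. The first observation above occupies Sections~\ref{sec-approx} and~\ref{sec-D}, and the second occupies Section~\ref{sec-proof}. For examples, including nonMarkovian intermittent maps, and for the typicality of (v), see~\cite{MT}.

\paragraph{Notation}
We write $A\ll B$ for $A=O(B)$. Implied constants may depend on the system and on $\eps$. They never depend on $k$, $\omega$, $n$, $J$, the partition element or the observables. Birkhoff sums are written $h_n=\sum_{j<n}h\circ f^j$, and $\varphi_n=\sum_{j<n}\varphi\circ G^j$ for functions such as $\varphi$ defined on $Z$. On $\T^d$, $|\psi|$ is the distance from $\psi$ to $0$.

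\section{Reduction to a single Fourier mode}\label{sec-red}

For complex-valued functions $v,w$ on $X$, define
\[
I_{k,n}(v,w)=\int_Xe^{ik\cdot h_n}\,v\;w\circ f^n\,d\mu .
\]

\begin{thm}\label{thm-mode}
Assume (i) and (iii)--(v). There exists $\xi>0$ such that for every $\eps>0$,
\[
|I_{k,n}(v,w)|\ll|k|^\xi n^{-(\beta-\eps)}\|v\|_{C^\eta}|w|_\infty
\]
for all $k\in\Z^d\setminus\{0\}$, $n\ge1$, $v\in C^\eta(Y)$ and $w\in L^\infty(X)$.
\end{thm}

Unlike~\cite[Theorem~2.2]{MT}, this places no restriction on the support of $w$. The same argument handles globally supported $v$.

\begin{thm}\label{thm-mode2}
Assume (iii), (v) and $\mu_Z(\varphi>n)=O(n^{-\beta})$ with $\beta>1$. There exists $\xi>0$ such that $|I_{k,n}(v,w)|\ll|k|^\xi n^{-(\beta-1)}\|v\|_{C^\eta}|w|_\infty$ for all $k\ne0$, $n\ge1$, $v\in C^\eta(X)$ and $w\in L^\infty(X)$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm-inf} and~\ref{thm-fin}]
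Fix $p>\xi+d$. Let $v_k(x)=\int v(x,\psi)e^{-ik\cdot\psi}\,d\psi$, and define $w_k$ likewise. Then $|w_k|_\infty\le|w|_\infty$. For $k\neq0$, integrating by parts $p$ times in a coordinate where $k$ is largest gives $\|v_k\|_{C^\eta}\ll|k|^{-p}\|v-v_0\|_{C^{\eta,p}}$. So the Fourier series of $v-v_0$ converges uniformly, and termwise integration gives
\[
\int v\,w\circ f_h^n\,dm=\int v_0\,w_0\circ f^n\,d\mu+\sum_{k\ne0}I_{k,n}(v_{-k},w_k).
\]
By Theorem~\ref{thm-mode}, the last sum is $O(n^{-(\beta-\eps)}\tn v\,|w|_\infty)$. Now apply~\eqref{eq-b1}--\eqref{eq-b3} to the first term. For small $\eps$ we have $\tilde\ell(n)n^{1-2\beta+\eps}\to0$ if $\beta>\frac12$, and $\beta-\eps>2\beta-2$ if $\beta<2$. Both theorems follow.
\end{proof}

Summing Theorem~\ref{thm-mode2} over $k$ in the same way recovers~\cite[Theorem~2.3]{MT}.

\begin{rmk}\label{rmk-p}
The cocycle $h$ is not listed in~\cite{MT} among the data on which $p$ depends. However, the value produced by the proof there does depend on $h$, and this is unavoidable. Let $f$ be the $(\frac12,\frac12)$ Bernoulli shift, with $Z=Y=X$, $\beta=2$, $d=1$ and $h(x)=2\pi tx_0$. Given $M$, choose a Diophantine number $t$ with $\operatorname{dist}(kt,\Z)\le k^{-M}$ for infinitely many $k\ge1$. Evaluating Definition~\ref{def-approx} at the two fixed points shows that (v) holds. For these $k$ and $v=w=\cos k\psi$, the correlation is at least $\frac14$ up to time $k^M/6$. Hence $p\ge2M$.
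\end{rmk}

\section{The induced map}\label{sec-GM}

For $a\in\alpha$ and $z\in Z$, let $az$ be the preimage of $z$ in $a$. As in~\cite{MT}, inverse branches are defined at every point. Words act by composition, so $abz=a(bz)$. Let $s(z,z')$ be the least $n\ge0$ such that $G^nz$ and $G^nz'$ lie in different elements of $\alpha$. Fix $\theta\in[\lambda^{-\eta},1)$ and put $d_\theta=\theta^s$, so that $d_\theta(az,az')=\theta d_\theta(z,z')$. Write $|u|_\theta$ for the Lipschitz constant of $u$ in this metric, and $\|u\|_\theta=|u|_\infty+|u|_\theta$.

Since $G$ is expanding and $Z$ is bounded, $d_X^\eta\ll d_\theta$ on $Z$. So (iii) gives
\begin{equation}\label{eq-hol}
\begin{aligned}
d_X(f^j(az),f^j(az'))^\eta&\ll d_\theta(z,z')&&\text{for $0\le j<\varphi(a)$},\\
|h_j(az)-h_j(az')|&\ll j\,d_\theta(z,z')&&\text{for $0\le j\le\varphi(a)$}.
\end{aligned}
\end{equation}
The induced cocycle is $H(z)=h_{\varphi(z)}(z)$.

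We use two textbook facts. First, by~\cite[Chapter~4]{Aar} or~\cite{AD}, after multiplying $\mu_Z$ by a density bounded above and below we may assume that it is $G$-invariant. Its transfer operator then has the form $(Ru)(z)=\sum_{a\in\alpha}P_a(z)u(az)$, where
\begin{equation}\label{eq-P}
\sum_aP_a=1,\qquad \mu_Z(a)\ll P_a\ll\mu_Z(a),\qquad |P_a|_\theta\ll\mu_Z(a).
\end{equation}
Second, there is a constant $c_0>0$ such that
\begin{equation}\label{eq-mu}
\int_Xu\,d\mu=c_0\int_Z\sum_{j=0}^{\varphi-1}u\circ f^j\,d\mu_Z\qquad\text{for $u\in L^1(X)$}.
\end{equation}
Indeed, the right side defines a $\sigma$-finite $f$-invariant measure that is absolutely continuous with respect to $\mu$, and such a measure is unique up to scaling~\cite[Section~1.5]{Aar}.

The following tail estimate is of a well-known type~\cite{BT,CZ,Mar,MT}.

\begin{prop}\label{prop-tail}
Assume (i), (iii) and (iv), and fix $b\in(0,\beta)$. Then for all $t>0$,
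\[
\mu_Z(\varphi>t)\le\int_{\{\varphi>t\}}\rho\,d\mu_Z\ll t^{-b}.
\]
\end{prop}

\begin{proof}
We may assume $t\ge2$. Let $K$ be a large fixed multiple of $\log t$, so that $\int_{\{\rho>K\}}\rho\,d\mu_Z\ll t^{-b}$. If $\varphi(z)>t$ and $\rho(z)\le K$, then the orbit of $z$ visits $\{\tau>t/K\}$ before time $\varphi(z)$. By~\eqref{eq-mu}, such points have measure at most $c_0^{-1}\mu(\tau>t/K)$. Choose $b'\in(b,\beta)$. By (i), their contribution to the integral is $\ll K(K/t)^{b'}\ll t^{-b}$.
\end{proof}

\section{Approximate eigenfunctions and a coboundary}\label{sec-approx}

A \emph{finite subsystem} is the set $Z_\infty$ of points whose entire $G$-itinerary lies in a given nonempty finite set $\alpha_0\subset\alpha$. For $k\in\Z^d$ and $\omega\in\R$, let $M_{k,\omega}u=e^{-ik\cdot H-i\omega\varphi}\,u\circ G$.

\begin{defn}[{\cite[Section~4.2]{MT}}]\label{def-approx}
The set $Z_\infty$ \emph{carries approximate eigenfunctions} if for each $\xi_0>0$ one can find $\xi,\zeta>\xi_0$ and $C\ge1$ with the following property. For infinitely many $k\in\Z^d$ there are $\omega,\chi\in\R$ and a function $u$ on $Z$ with $|u|\equiv1$ and $|u|_\theta\le C|k|$ such that
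\[
\sup_{Z_\infty}|M_{k,\omega}^nu-e^{i\chi}u|\le C|k|^{-\xi},\qquad\text{where $n=[\zeta\ln|k|]$}.
\]
\end{defn}

From now on, $\alpha_0$ and $Z_\infty$ are those provided by (v), and we fix a symbol $o\in\alpha_0$.

\begin{prop}\label{prop-cob}
There exists $\Psi:Z\to\T^d$ with $|\Psi|_\theta<\infty$ such that $H+\Psi-\Psi\circ G$ is equal to a constant $H_*$ on $o$.
\end{prop}

\begin{proof}
By~\eqref{eq-hol}, $|H(o^jz)-H(o^jz')|\ll\theta^jd_\theta(z,z')$ for $j\ge1$. Taking $z'=oz$ shows that $H(o^jz)$ converges exponentially fast as $j\to\infty$. By the same bound, the limit $H_*$ is independent of $z$, and
\[
\Psi(z)=\sum_{j\ge1}\bigl(H(o^jz)-H_*\bigr)
\]
is Lipschitz. Finally, $\Psi(z)-\Psi(oz)=H(oz)-H_*$.
\end{proof}

Put $u_k=e^{ik\cdot\Psi}$, so that $|u_k|_\theta\ll|k|$. With $\chi=k\cdot H_*+\omega\varphi(o)$, define
\[
\Phi=\Phi_{k,\omega}=\exp i\bigl\{k\cdot(H+\Psi-\Psi\circ G)+\omega\varphi-\chi\bigr\},
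\qquad \Phi^{(n)}=\prod_{j<n}\Phi\circ G^j .
\]
By Proposition~\ref{prop-cob} and~\eqref{eq-hol},
\begin{equation}\label{eq-Phi}
\Phi\equiv1\ \text{on $o$},\qquad |\Phi(az)-\Phi(az')|\le C_1|k|\varphi(a)\,d_\theta(z,z'),
\end{equation}
for some constant $C_1$. Telescoping gives
\begin{equation}\label{eq-conj}
e^{ik\cdot H_n+i\omega\varphi_n}=e^{in\chi}\,\Phi^{(n)}\,u_k^{-1}\;u_k\circ G^n .
\end{equation}

The next lemma is the only place where (v) is used.

\begin{lemma}\label{lem-dio}
There exist $c_1,\xi_1>0$ such that for all $k\ne0$ and $\omega\in\R$, some $x\in Z_\infty$ satisfies $|\Phi_{k,\omega}(x)-1|\ge c_1|k|^{-\xi_1}$.
\end{lemma}

\begin{proof}
Let $D(k)=\inf_\omega\sup_{Z_\infty}|\Phi_{k,\omega}-1|$. Since $GZ_\infty\subset Z_\infty$, identity~\eqref{eq-conj} gives
\[
\sup_{Z_\infty}|M_{k,\omega}^nu_k-e^{-in\chi}u_k|=\sup_{Z_\infty}|\Phi^{(n)}-1|\le n\sup_{Z_\infty}|\Phi-1|.
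\]
Suppose that for every $\xi>0$ there were infinitely many $k$ with $D(k)<|k|^{-\xi-1}$. Taking $\zeta=\xi$, the functions $u_k$ would be approximate eigenfunctions, contrary to (v). So there exists $\xi_1>0$ such that $D(k)\ge|k|^{-\xi_1}$ for all but finitely many $k$.

It remains to check that $D(k)>0$ for each $k\ne0$. Since $\Phi_{jk,j\omega}=(\Phi_{k,\omega})^j$, we have $jD(k)\ge D(jk)$, and this is positive for large $j$.
\end{proof}

\section{Cancellation for the twisted transfer operator}\label{sec-D}

Fix $\kappa\in(0,1]$ with $\kappa<\beta$. Then $\varphi^\kappa\in L^1(Z)$, by Proposition~\ref{prop-tail} or by the hypothesis of Theorem~\ref{thm-mode2}. Put $\gamma=\theta^\kappa$, so that $d_\gamma=d_\theta^\kappa\ge d_\theta$. For $k\ne0$ and $\omega\in\R$, define
\[
Qu=R(\Phi_{k,\omega}u).
\]
By~\eqref{eq-P}, $|Qu|_\infty\le|u|_\infty$. We also need the usual Lasota--Yorke inequality. As in~\cite{MT}, passing from $\theta$ to $\gamma$ allows for nonintegrable $\varphi$.

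\begin{prop}\label{prop-LY}
There exists $B\ge1$ such that $|Q^nu|_\gamma\le B|k||u|_\infty+\gamma^n|u|_\gamma$ for all $n\ge1$, $k\ne0$ and $\omega\in\R$.
\end{prop}

\begin{proof}
By~\eqref{eq-P}, \eqref{eq-Phi} and the inequality $\min\{2,t\}\le2t^\kappa$, the function $z\mapsto P_a(z)\Phi(az)$ has $d_\gamma$-Lipschitz constant $\ll|k|\mu_Z(a)\varphi(a)^\kappa$. Its modulus is $P_a$. Summing over $a$ gives $|Qu|_\gamma\le C|k||u|_\infty+\gamma|u|_\gamma$. Now iterate.
\end{proof}

Define $\|u\|_k=\max\{|u|_\infty,\ |u|_\gamma/(4B|k|)\}$.

\begin{lemma}\label{lem-D}
There exist $c_2>0$ and $\xi_2\ge1$ such that for all $J\ge1$, $k\ne0$ and $\omega\in\R$,
\[
|Q^Ju|_\infty\le2\exp(-c_2J|k|^{-\xi_2})\|u\|_k .
\]
\end{lemma}

\begin{proof}
Put $\sigma=\frac12c_1|k|^{-\xi_1}$. By Lemma~\ref{lem-dio}, there exists $x\in Z_\infty$ with $|\Phi(x)-1|\ge2\sigma$. In particular $\sigma\le1$. Let $C_2=4B+C_1\max_{a\in\alpha_0}\varphi(a)$, and let $r\ge1$ be the least integer with
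\[
C_2|k|\gamma^r\le\sigma^2/8 .
\]
Set $N=2r+1$, so that $N\ll\log(2|k|)$. Let $a$ be the first symbol of the itinerary of $x$, and let $b$ be the word formed by the next $r$ symbols. Since $\Phi(x)\ne1$, we have $a\ne o$.

Suppose that $\|u\|_k\le1$, and let $z\in Z$ be arbitrary. Consider the two $G^N$-preimages
\[
y=o^r\,a\,b\,z,\qquad y'=o^r\,o\,b\,z .
\]
Because $\Phi\equiv1$ on $o$, we have exactly
\[
\Phi^{(N)}(y)=\nu\,\Phi^{(N)}(y'),\qquad\text{where $\nu=\Phi(abz)$}.
\]
By~\eqref{eq-Phi}, $|\nu-\Phi(x)|\le C_2|k|\theta^r\le\sigma$, so $|\nu-1|\ge\sigma$. Therefore $|\nu+1|\le(4-\sigma^2)^{1/2}\le2-\sigma^2/4$. Also $|u(y)-u(y')|\le4B|k|\gamma^r\le\sigma^2/8$. Hence
\[
|(\Phi^{(N)}u)(y)+(\Phi^{(N)}u)(y')|=|\nu u(y)+u(y')|\le2-\sigma^2/8 .
\]

Now $(Q^Nu)(z)$ is a convex combination of the values of $\Phi^{(N)}u$ on $G^{-N}z$, all of which have modulus at most $1$. The points $y$ and $y'$ each have weight at least $P_*^N$, where $P_*=\min_{a'\in\alpha_0}\inf P_{a'}>0$. Separating off this much weight from each of them,
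\[
|(Q^Nu)(z)|\le(1-2P_*^N)+P_*^N(2-\sigma^2/8)=1-\delta,\qquad\text{where $\delta=P_*^N\sigma^2/8\le\tfrac18$}.
\]
By Proposition~\ref{prop-LY}, $|Q^Nu|_\gamma/(4B|k|)\le\frac14+\gamma^N\le\frac12$. Thus $\|Q^N\|_k\le1-\delta$, and for any $u$,
\[
|Q^Ju|_\infty\le(1-\delta)^{[J/N]}\|u\|_k\le2e^{-J\delta/N}\|u\|_k .
\]
Since $N\ll\log(2|k|)$, we have $\delta/N\ge c_2|k|^{-\xi_2}$ for suitable $c_2$ and $\xi_2$.
\end{proof}

\begin{cor}\label{cor-D}
Uniformly in $k\ne0$, $J\ge1$ and $t\in\Z$,
\[
\Bigl|\int_{\{\varphi_J=t\}}e^{ik\cdot H_J}\,V\;W\circ G^J\,d\mu_Z\Bigr|\ll\exp(-c_2J|k|^{-\xi_2})\|V\|_\theta|W|_\infty .
\]
\end{cor}

\begin{proof}
By~\eqref{eq-conj},
\[
\int_Ze^{ik\cdot H_J+i\omega\varphi_J}\,V\;W\circ G^J\,d\mu_Z=e^{iJ\chi}\int_ZQ^J(u_k^{-1}V)\,u_kW\,d\mu_Z .
\]
Since $\|u_k^{-1}V\|_k\ll\|V\|_\theta$, Lemma~\ref{lem-D} shows that this satisfies the stated bound for every $\omega$. Multiply by $e^{-i\omega t}$ and average over $\omega\in[0,2\pi]$.
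\end{proof}

\section{Proof of Theorems~\ref{thm-mode} and~\ref{thm-mode2}}\label{sec-proof}

We treat the two theorems together, setting $Y=X$ and $\rho=\varphi$ for Theorem~\ref{thm-mode2}. In both cases $\rho$ is integrable. Moreover, for each $a\in\alpha$, exactly $\rho(a)$ of the sets $f^ja$, $0\le j<\varphi(a)$, lie in $Y$, and the others are disjoint from $Y$.

We may assume that $\|v\|_{C^\eta}=|w|_\infty=1$ and $n\ge2$. Put
\[
J=\bigl\lceil c_2^{-1}(\beta+3)|k|^{\xi_2}\log n\bigr\rceil,\qquad\text{so that}\quad\exp(-c_2J|k|^{-\xi_2})\le n^{-(\beta+3)}.
\]
By~\eqref{eq-mu},
\[
I_{k,n}(v,w)=c_0\int_Z\sum_{j=0}^{\varphi-1}\bigl(e^{ik\cdot h_n}\,v\;w\circ f^n\bigr)\circ f^j\,d\mu_Z=c_0(I'+I''),
\]
where $I'$ is the integral over $\{\varphi_J\le n\}$ and $I''$ is the integral over $\{\varphi_J>n\}$.

\paragraph{Many returns}
Suppose that $\varphi_J(z)=t\le n$ and $j<\varphi(z)$. Then $j<n$, and at the point $z$ we have
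\[
f^{n+j}=f^{n+j-t}\circ G^J,\qquad h_n\circ f^j=-h_j+H_J+h_{n+j-t}\circ G^J .
\]
Define functions on $Z$ by
\[
V_j=1_{\{\varphi>j\}}\,e^{-ik\cdot h_j}\,v\circ f^j,\qquad W_j=e^{ik\cdot h_j}\,w\circ f^j .
\]
It follows that
\[
I'=\sum_{j=0}^{n-1}\sum_{t=1}^n\int_{\{\varphi_J=t\}}e^{ik\cdot H_J}\,V_j\;W_{n+j-t}\circ G^J\,d\mu_Z .
\]
All the functions $V_j$ and $W_j$ are bounded by $1$. On each $a\in\alpha$, either $V_j$ vanishes, or $j<\varphi(a)$ and $f^ja\subset Y$. In the second case~\eqref{eq-hol} applies to both factors of $V_j$. Points in different elements of $\alpha$ are at distance $1$, so $\|V_j\|_\theta\ll n|k|$ for $j<n$. Applying Corollary~\ref{cor-D} to each of the $n^2$ terms gives
\begin{equation}\label{eq-many}
|I'|\ll|k|\,n^{-\beta}.
\end{equation}

\paragraph{Few returns}
The integrand of $I''$ is bounded by $\rho$. If $\varphi_J(z)>n$, then either $\varphi(z)>n/2$ or $Gz$ lies in
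\[
E=\bigcup_{j<J}G^{-j}\{\varphi>n/(2J)\}.
\]
By~\eqref{eq-P}, $R\rho=\sum_aP_a\,\rho(a)$ is bounded. So $\int\rho\,1_E\circ G\,d\mu_Z=\int_ER\rho\,d\mu_Z\ll\mu_Z(E)$, and
\begin{equation}\label{eq-few}
|I''|\ll\int_{\{\varphi>n/2\}}\rho\,d\mu_Z+J\mu_Z\bigl(\varphi>n/(2J)\bigr).
\end{equation}

\paragraph{Conclusion}
Let $\xi=(1+\beta)\xi_2$. This is at least $1$ and independent of $\eps$, and $J^{1+\beta}\ll|k|^\xi(\log n)^{1+\beta}$.

In the setting of Theorem~\ref{thm-mode}, combine~\eqref{eq-many} and~\eqref{eq-few} with Proposition~\ref{prop-tail}. For every $b\in(0,\beta)$ we obtain
\[
|I_{k,n}(v,w)|\ll|k|n^{-\beta}+J^{1+b}n^{-b}\ll|k|^\xi(\log n)^{1+\beta}n^{-b},
\]
and it suffices to take $b>\beta-\eps$.

In the setting of Theorem~\ref{thm-mode2}, the integral in~\eqref{eq-few} is $O(n^{-(\beta-1)})$. Therefore
\[
|I_{k,n}(v,w)|\ll|k|n^{-\beta}+n^{-(\beta-1)}+J^{1+\beta}n^{-\beta}\ll|k|^\xi n^{-(\beta-1)}.
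\]
This proves both theorems.\qed

\appendix
\section{A complement to the estimates for $f$}\label{app}

This appendix concerns only the underlying map, and is not needed if~\eqref{eq-b1}--\eqref{eq-b3} are taken as hypotheses. In~\cite{MT}, the mean zero case of~\eqref{eq-b2} is used as a known fact for all $\beta\le1$. The statement in~\cite[Theorem~2.2(c)]{MT12} omits the cases $\beta=1$ and $\bar w_0=0$, so we check that they follow from (ii).

We recall the setting of~\cite[Section~2]{MT12}. Normalise so that $\mu(Y)=1$, let $L$ be the transfer operator of $F$, and write $L(z)=L(z^\tau\,\cdot)=\sum_jL_jz^j$ for $|z|\le1$. The space $\cB(Y)$ contains the constants and embeds in $L^\infty(Y)$, and $\|L_j\|\ll\mu(\tau=j)$. The number $1$ is a simple isolated eigenvalue of $L$, with projection $\Pi v=\int_Yv\,d\mu$. It is not in the spectrum of $L(z)$ for $z\ne1$. The coefficients of $T(z)=(I-L(z))^{-1}=\sum_nT_nz^n$ satisfy $\int v_0\,w_0\circ f^n\,d\mu=\int T_nv_0\;w_0\,d\mu$. So it suffices to bound $T_n(I-\Pi)$ and $(I-\Pi)T_n$.

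Let $0<\eps<\beta/3$. Since $\tau^{\beta-\eps}$ is integrable, $\|L(z)-L\|\ll|1-z|^{\beta-\eps}$. For $z=e^{-s}$ near $1$, perturbation theory shows that the leading eigenvalue $\Lambda(z)$ of $L(z)$ satisfies
\[
1-\Lambda(z)=\int_Y(1-z^\tau)\,d\mu+O(|s|^{2\beta-2\eps}).
\]
The real part of the integrand is nonnegative, and is bounded away from zero on $\{1<|s|\tau\le2\}$. By regular variation this set has measure $\gg|s|^{\beta+\eps}$. Hence $\|T(z)\|\ll|1-z|^{-(\beta+\eps)}$.

Write $I-\Pi=(I-L)A=A(I-L)$ with $A$ bounded. Then
\[
T(z)(I-\Pi)=A+T(z)(L(z)-L)A=O(|1-z|^{-2\eps}),
\]
and likewise for $(I-\Pi)T(z)$. On the circle $|z|=e^{-1/n}$ we have $\|L'(z)\|\ll n^{1-\beta+\eps}$. Cauchy's formula for $T'=TL'T$ on this circle gives
\[
n\|T_n(I-\Pi)\|+n\|(I-\Pi)T_n\|\ll n^{1-\beta+\eps}\oint|1-z|^{-(\beta+3\eps)}\,|dz|\ll n^{1-\beta+4\eps}.
\]
Since $\eps$ is arbitrarily small, this proves~\eqref{eq-b2} whenever $\bar v_0\bar w_0=0$.

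\end{document}
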